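\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\add}{\opname{add}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\ind}{\opname{ind}}
\newcommand{\coind}{\opname{coind}}
\newcommand{\Gr}{\opname{Gr}}
\newcommand{\rankv}{\underline{\opname{rank}}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\ur}{\underline{r}}
\newcommand{\ue}{\underline{e}}

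\begin{document}

\title[The Caldero-Chapoton map for cluster tubes]{The Caldero-Chapoton map for cluster tubes: a proof by exchange with the initial seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be any basic maximal rigid object of a cluster tube and $\ca_T$ its cluster algebra, which is of type $\mathrm{C}$. Fu, Geng and Liu proved that the Caldero-Chapoton map built from Grassmannians of locally free submodules sends the indecomposable rigid objects bijectively onto the cluster variables of $\ca_T$. We give a short proof of their theorem. Every non-initial indecomposable rigid object can be exchanged with an initial one. For such an exchange, each nonempty Grassmannian of the object is isomorphic to a Grassmannian of one of the two middle terms, and the theorem follows by induction on the dimension.
\end{abstract}

\maketitle

\tableofcontents

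\section{Introduction}\label{s:introduction}
The cluster variables of Fomin and Zelevinsky~\cite{FZ1} are defined by a recursion, and it is a basic problem to express them in closed form. For Dynkin quivers, Caldero and Chapoton~\cite{CC} did so by means of Euler characteristics of Grassmannians of submodules. Their formula belongs naturally to the cluster categories of~\cite{BMRRT}. It was extended to acyclic quivers by Caldero and Keller~\cite{CK}, and to $2$-Calabi-Yau triangulated categories with a cluster-tilting object by Palu~\cite{Palu}.

A cluster tube $\cc$ lies outside this theory, since none of its maximal rigid objects is cluster-tilting. By the work of Buan, Marsh and Vatne~\cite{BMV}, these objects still mutate like the seeds of a cluster algebra of type $\mathrm{B}$ or $\mathrm{C}$. Zhou and Zhu~\cite{ZZ14} found a Caldero-Chapoton formula of type $\mathrm{C}$ for one particular acyclic seed. Geiss, Leclerc and Schr\"oer~\cite{GLS} treated the acyclic seeds of all finite types, using locally free submodules. The formula for an arbitrary basic maximal rigid object $T$ of $\cc$, and so for an arbitrary seed of type $\mathrm{C}$, is due to Fu, Geng and Liu~\cite{FGL}.

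The proof in~\cite{FGL} establishes a multiplication formula along Auslander-Reiten triangles. Its main obstacle is that a locally free submodule of the middle term of an almost split sequence need not have locally free image in the end term. This is overcome with an auxiliary Grassmannian and a free $\C^\times$-action on its complement. Non-rigid middle terms also occur, and they are compared with rigid objects through string modules. A second proof is contained in the work of Labardini-Fragoso and Mou~\cite{LM}. They obtain a much more general theorem, for unpunctured orbifolds, by extending the Derksen-Weyman-Zelevinsky mutation of representations to certain quivers with loops. For related formulas, which count all submodules and lead to generalized cluster algebras, {\it cf.}~\cite{BV,LM1,Li}.

The purpose of this paper is to give a simpler proof of the theorem of Fu, Geng and Liu (Theorems~\ref{t:main} and~\ref{t:restated}). We use only the exchange relations in which one of the two exchanged variables is initial. These suffice, because every indecomposable rigid object $X\notin\add\Sigma T$ forms an exchange pair with some indecomposable summand $\Sigma T_k$ of $\Sigma T$ (Lemma~\ref{l:partner}). The module $\Hom_\cc(T,X)$ then has rank one at the vertex $k$, so a locally free submodule contains either nothing or everything at $k$. The two alternatives give the two terms of the exchange relation (Proposition~\ref{p:dichotomy}), and the obstacle described above does not arise. We need no Auslander-Reiten sequences, no fibrations between Grassmannians, no non-rigid objects and no mutation of representations. Nor do we need the quiver of $\End_\cc(T)$ or a description of its modules.

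Several ingredients have precedents. Kernels and cokernels are used in the same way to multiply by an initial variable in the acyclic skew-symmetric case~\cite{CK,Xu}, and the cases $X=T_k$ and $X=\Sigma^2T_k$ of Proposition~\ref{p:exchange} appear in~\cite[Section~6.1]{FGL}. Induction by exchange with an arc of the initial triangulation is familiar in type $\mathrm{A}$, {\it cf.}~\cite{Schiffler}. The identities for index and coindex are versions of those of Palu~\cite{Palu}. Our contribution is the observation that in a cluster tube this easiest case of the multiplication formula implies the whole theorem, together with a direct proof of that case. Apart from the fixed point formula for Euler characteristics, we quote only the background in Section~\ref{s:preliminaries}, which is also the starting point of~\cite{FGL}. The auxiliary statements that we share with~\cite{FGL} are proved here, and no known Caldero-Chapoton formula is used.

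Section~\ref{s:preliminaries} collects the background and Section~\ref{s:main} states the theorem. Section~\ref{s:index} deals with the monomial factor of the Caldero-Chapoton map and Section~\ref{s:grassmannians} with the Grassmannians. The proof is assembled in Section~\ref{s:proof}, which ends with an example.

\medskip
\noindent{\bf Convention.}
We work over $\C$, write $D=\Hom_\C(-,\C)$, and consider objects up to isomorphism. We fix $n\geq 1$ and put $m=n+1$. The standard basis of $\Z^n$ is $\ue_1,\dots,\ue_n$. For a column vector $\alpha\in\Z^n$ with components $\alpha_i$, we put $x^\alpha=\prod_i x_i^{\alpha_i}$. The closure of an object $V$ under finite direct sums and summands is $\add V$, and $\chi$ is the topological Euler characteristic.

\section{Cluster algebras and cluster tubes}\label{s:preliminaries}

\subsection{Cluster algebras}
A {\it seed} consists of a skew-symmetrizable matrix $B=(b_{ij})\in M_n(\Z)$ and a free generating set $\{u_1,\dots,u_n\}$ of the field $\mathbb{Q}(x_1,\dots,x_n)$. {\it Mutation} at $k$ changes $B$ by the matrix mutation of~\cite{FZ1} and replaces $u_k$ by the element $u_k'$ with
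\[
u_ku_k'=\prod_{b_{ik}>0}u_i^{b_{ik}}+\prod_{b_{ik}<0}u_i^{-b_{ik}}.
\]
The seeds of the {\it cluster algebra} $\ca(B)$ are those reached from $(B,\{x_1,\dots,x_n\})$ by iterated mutation. The field elements occurring in them are the {\it cluster variables}, which generate $\ca(B)$. The variables $x_1,\dots,x_n$ are called {\it initial}.

\subsection{Cluster tubes}
Let $\ct$ be the hereditary abelian category of finite-dimensional nilpotent representations of an oriented cycle with $m$ vertices, and let $\tau$ be its Auslander-Reiten translation. We index the simple objects $S_a$ by $a\in\Z/m\Z$ so that $\tau S_a=S_{a-1}$. The {\it cluster tube} is the orbit category $\cc=\cd^b(\ct)/\tau^{-1}\Sigma$. It is a $\Hom$-finite $2$-Calabi-Yau triangulated category with the same indecomposable objects as $\ct$, and $\Sigma\cong\tau$ in $\cc$ ({\it cf.}~\cite{Keller,BMV}). For $X,Y\in\ct$, Serre duality gives
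\begin{equation}\label{e:hom}
\Hom_\cc(X,Y)\cong\Hom_\ct(X,Y)\oplus D\Hom_\ct(Y,\tau^2X),
\end{equation}
naturally with respect to morphisms of $\ct$ \cite[Lemma~2.1]{BMV}. The second summand is $\Ext^1_\ct(X,\tau^{-1}Y)$, so two morphisms of this kind have zero composite.

We name the indecomposable objects by arcs, as in~\cite{BM}. An {\it arc} is a pair of integers $[a,b]$ whose {\it width} $b-a$ is at least $2$. It represents the uniserial object with composition factors $S_{a+1},\dots,S_{b-1}$, read upwards from the socle. Two arcs represent the same object if and only if they are {\it translates}, that is, they differ by a shift by a multiple of $m$. We have $\tau[a,b]=[a-1,b-1]$.

A nonzero morphism $[a,b]\to[c,d]$ exists in $\ct$ exactly when a nonzero quotient of the first object is a subobject of the second. This means that, after $[c,d]$ is replaced by a suitable translate,
\begin{equation}\label{e:tube-hom}
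a\leq c\leq b-2\quad\text{and}\quad b\leq d.
\end{equation}
Two arcs $[a,b]$ and $[c,d]$ {\it cross} if $a<c<b<d$ or $c<a<d<b$. By~\eqref{e:hom} and~\eqref{e:tube-hom}, indecomposable objects $X,Y$ satisfy $\Ext^1_\cc(X,Y)\neq0$ if and only if they can be represented by crossing arcs.

An object $V\in\cc$ is {\it rigid} if $\Ext^1_\cc(V,V)=0$. It is {\it maximal rigid} if, in addition, $V\oplus X$ is rigid only for $X\in\add V$. Let $\Pi_s$ be a convex polygon with consecutive vertices $s,s+1,\dots,s+m$. In the language of arcs, the classification in~\cite[Section~2]{BMV} reads as follows.

\begin{lemma}\label{l:rigid}
The object $[a,b]$ is rigid if and only if $b-a\leq m$. The basic maximal rigid objects are exactly the direct sums of an arc $[s,s+m]$ and the $n-1$ diagonals of a triangulation of $\Pi_s$, for $s\in\Z$.
\end{lemma}

\subsection{The endomorphism algebra of a maximal rigid object}
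For the rest of the paper, $T=\bigoplus_{i=1}^nT_i$ is an arbitrary basic maximal rigid object, numbered so that $T_1$ has width $m$. Put $A=\End_\cc(T)$, let $\mod A$ be the category of finite-dimensional right $A$-modules, and put
\[
F=\Hom_\cc(T,-):\cc\to\mod A.
\]
We have $F(\Sigma T)=0$. The modules $P_i=F(T_i)$ and $I_i=F(\Sigma^2T_i)\cong D\Hom_\cc(T_i,T)$ are the indecomposable projectives and injectives, and $F$ is fully faithful on $\add\Sigma^2T$. A module $M$ is {\it $\tau_A$-rigid} if $\Hom_A(M,\tau_AM)=0$, where $\tau_A$ is the Auslander-Reiten translation of $\mod A$.

\begin{proposition}\label{p:known}
\begin{itemize}
\item[(1)] {\rm \cite[Corollary~2.5]{ZZ11}} If $R$ is maximal rigid and $X$ is rigid, there is a triangle $R^1\to R^0\to X\to\Sigma R^1$ with $R^0,R^1\in\add R$.
\item[(2)] {\rm \cite{CZZ,LX}} The map $X\mapsto FX$ is a bijection from the indecomposable rigid objects outside $\add\Sigma T$ onto the indecomposable $\tau_A$-rigid modules.
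\end{itemize}
\end{proposition}

\subsection{The cluster algebra of a maximal rigid object}
Non-isomorphic indecomposable objects $X,Y$ form an {\it exchange pair} if there is an object $\overline V$ such that $\overline V\oplus X$ and $\overline V\oplus Y$ are both basic maximal rigid. These two objects are then {\it mutations} of each other, and maximality forces $\Ext^1_\cc(Y,X)\neq0$. Minimal $\add\overline V$-approximations give the {\it exchange triangles}
\begin{equation}\label{e:triangles}
Y\to E\to X\to\Sigma Y,\qquad X\to E'\to Y\to\Sigma X\qquad (E,E'\in\add\overline V).
\end{equation}
We call $E$ and $E'$, in this order, the {\it middle terms} of $(X,Y)$. Each basic maximal rigid object has a unique mutation at each indecomposable summand ({\it cf.}~\cite[Section~1]{BMV}). For the summand $T_j$ of $T$ we write the exchange triangles as
\begin{equation}\label{e:initial-triangles}
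T_j^*\to U_j\to T_j\to\Sigma T_j^*,\qquad T_j\to U_j'\to T_j^*\to\Sigma T_j.
\end{equation}
For $V\in\add T$, let $[V]\in\Z^n$ be the vector of multiplicities of $T_1,\dots,T_n$ in $V$. The matrix $B_T=(b_{ij})$ is defined by requiring that its $j$-th column be $[U_j]-[U_j']$. The matrix $B_V$ of any basic maximal rigid object $V$ is defined in the same way, and $B_{\Sigma T}=B_T$.

\begin{theorem}[{\cite[Section~3, Theorem~3.5]{BMV}}]\label{t:BMV}
The two middle terms of an exchange pair have no common nonzero summand. The matrix $B_T$ is skew-symmetrizable and $\ca_T:=\ca(B_T)$ has type $\mathrm{C}_n$. There is a bijection $X\mapsto x_X$ from the indecomposable rigid objects onto the cluster variables of $\ca_T$, with $x_{\Sigma T_i}=x_i$, which takes each basic maximal rigid object $V$ to a seed with matrix $B_V$ and commutes with mutation.
\end{theorem}

We have stated this in the normalization of~\cite{FGL}. The matrices in~\cite{BMV} are the negative transposes of ours and have type $\mathrm{B}_n$. This does not affect the statement: taking the negative transpose commutes with matrix mutation, and the cluster variables and seeds of both types have the same labelling by centrally symmetric diagonal pairs and triangulations of a $2m$-gon \cite[Section~12.3]{FZ2}.

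Extend the notation by $x_0=1$ and $x_{X\oplus Y}=x_Xx_Y$. By Theorem~\ref{t:BMV}, every exchange pair $(X,Y)$ with middle terms $E,E'$ satisfies
\begin{equation}\label{e:exchange}
x_Xx_Y=x_E+x_{E'}.
\end{equation}

\section{The main theorem}\label{s:main}

\subsection{Locally free modules}
Let $e_i\in A$ be the idempotent of $T_i$. Put $H_i=e_iAe_i=\End_\cc(T_i)$ and $d_i=\dim H_i$. An $A$-module $M$ is {\it locally free} if every $M_i:=Me_i$ is a free $H_i$-module. The ranks of the $M_i$ then form the {\it rank vector} $\rankv M\in\N^n$. Note that $(FX)_i=\Hom_\cc(T_i,X)$. The following fact is also in~\cite[Section~3.1]{FGL}.

\begin{lemma}\label{l:locally-free}
We have $H_1\cong\C[\rho]/(\rho^2)$ and $H_i=\C$ for $i\neq1$. If $X$ is rigid, then $FX$ is locally free.
\end{lemma}
\begin{proof}
An indecomposable rigid object is uniserial of length at most $n$. Its composition factors are therefore distinct, and its endomorphisms in $\ct$ are scalars. For $i\neq1$ the width of $T_i$ is less than $m$, so $\Hom_\ct(T_i,\tau^2T_i)=0$ by~\eqref{e:tube-hom}, and $H_i=\C$ by~\eqref{e:hom}.

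The objects $T_1$ and $\tau^2T_1$ have length $n$, and the top $S$ of the first is the socle of the second. Let $X$ be indecomposable and rigid. If $S$ is not a composition factor of $X$, then $\Hom_\ct(T_1,X)$ and $\Hom_\ct(X,\tau^2T_1)$ vanish, and $(FX)_1=0$. Otherwise both spaces are lines. The first is spanned by a map $f$ onto the subobject of $X$ with top $S$. The second is spanned by a map $g$ which embeds the quotient of $X$ with socle $S$. The composite $gf$ has image $S$, so it is nonzero.

Taking $X=T_1$, we see that $H_1$ has a basis $1,\rho$, where $\rho$ spans the line $D\Hom_\ct(T_1,\tau^2T_1)$ and $\rho^2=0$. For any $X$ as above with composition factor $S$, the naturality of~\eqref{e:hom} shows that $f\circ\rho\in D\Hom_\ct(X,\tau^2T_1)$ takes the value $\rho(gf)\neq0$ on $g$. Thus $f,f\circ\rho$ is a basis of $(FX)_1$, which is therefore free over $H_1$.
\end{proof}

Each $H_i$ is local and self-injective. Hence, if two terms of a short exact sequence of $A$-modules are locally free, the sequence splits over each $H_i$, the third term is locally free, and rank vectors add.

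\begin{lemma}\label{l:rank-one}
Let $(X,\Sigma T_k)$ be an exchange pair with middle terms $E,E'$. There are exact sequences
\[
0\to FE\to FX\to I_k\qquad\text{and}\qquad P_k\to FX\to FE'\to0.
\]
Moreover, $(FE)_k=0=(FE')_k$, and $(FX)_k$ is free of rank one over $H_k$.
\end{lemma}
\begin{proof}
The sequences come from applying $F$ to~\eqref{e:triangles} with $Y=\Sigma T_k$. Since $E\oplus E'\oplus\Sigma T_k$ is rigid, $\Hom_\cc(T_k,-)\cong\Ext^1_\cc(\Sigma T_k,-)$ vanishes on $E$ and $E'$. It does not vanish on $X$. So the free $H_k$-module $(FX)_k$ is a nonzero quotient of $(P_k)_k=H_k$.
\end{proof}

In particular, since $\Hom_\cc(T_i,\Sigma T_j^*)=0$ for $i\neq j$, the exchange pair $(\Sigma T_j^*,\Sigma T_j)$ gives
\begin{equation}\label{e:simple}
\rankv F(\Sigma T_j^*)=\ue_j.
\end{equation}

\subsection{The Caldero-Chapoton map}
Let $M$ be locally free. Its locally free submodules with rank vector $\ur$ form an open subset $\Gr^{lf}_{\ur}(M)$ of a Grassmannian of submodules. If
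\[
0\to M\to\bigoplus_{i=1}^nI_i^{\oplus a_i}\to\bigoplus_{i=1}^nI_i^{\oplus b_i}
\]
is a minimal injective copresentation, put $\mathfrak{i}(M)=\sum_i(a_i-b_i)\ue_i$. The {\it Caldero-Chapoton map} of~\cite{FGL} is
\[
\X_M=x^{-\mathfrak{i}(M)}\,\Phi_M,\qquad\text{where}\quad \Phi_M=\sum_{\ur\in\N^n}\chi\bigl(\Gr^{lf}_{\ur}(M)\bigr)\,x^{B_T\ur}.
\]
By Proposition~\ref{p:known}(2) and Lemma~\ref{l:locally-free}, it is defined on every indecomposable $\tau_A$-rigid module.

\begin{theorem}[{Fu-Geng-Liu \cite[Theorem~3.6]{FGL}}]\label{t:main}
For every basic maximal rigid object $T$ of $\cc$, the map $M\mapsto\X_M$ is a bijection from the indecomposable $\tau_A$-rigid modules over $A=\End_\cc(T)$ onto the non-initial cluster variables of $\ca_T$.
\end{theorem}

\section{Index and coindex}\label{s:index}

\subsection{The theorem in terms of rigid objects}
Let $X$ be rigid. Proposition~\ref{p:known}(1), applied to $T$ and to $\Sigma T$, provides triangles
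\begin{equation}\label{e:presentations}
V^1\to V^0\to X\to\Sigma V^1,\qquad \Sigma W^0\to\Sigma W^1\to X\to\Sigma^2W^0
\end{equation}
with $V^0,V^1,W^0,W^1\in\add T$. The {\it index} and {\it coindex} of $X$ are
\[
\ind X=[V^0]-[V^1],\qquad\coind X=[W^0]-[W^1].
\]
As in~\cite{Palu}, they do not depend on the chosen triangles (this is also visible from~\eqref{e:1} and~\eqref{e:2} below), and they are additive on direct sums. Put
\[
\X^T_X=x^{-\coind X}\,\Phi_{FX}.
\]
Since $\coind\Sigma T_i=-\ue_i$, we have $\X^T_{\Sigma T_i}=x_i$. We shall prove the following form of~\cite[Theorem~4.1]{FGL}.

\begin{theorem}\label{t:restated}
Every indecomposable rigid object $X$ satisfies $\X^T_X=x_X$. In particular, $X\mapsto\X^T_X$ is a bijection from these objects onto the cluster variables of $\ca_T$.
\end{theorem}

This implies Theorem~\ref{t:main}. Indeed, by Proposition~\ref{p:known}(2) it is enough to check that $\coind X=\mathfrak{i}(FX)$ for an indecomposable rigid $X\notin\add\Sigma T$. Rotate the second triangle in~\eqref{e:presentations} to $X\to\Sigma^2W^0\xrightarrow{w}\Sigma^2W^1\to\Sigma X$. As $F(\Sigma W^1)=0$, the map $Fw$ is an injective copresentation of $FX$. It is thus the direct sum of a minimal one, an isomorphism, and a map $0\to I$. This decomposition lifts to $w$, because $F$ is fully faithful on $\add\Sigma^2T$. If $I$ were nonzero, $X$ would have a nonzero summand in $\add\Sigma T$. Hence $I=0$ and $\coind X=\mathfrak{i}(FX)$.

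\subsection{Two identities}
The first identity is a case of the additivity in~\cite[Proposition~2.2]{Palu}.

\begin{lemma}\label{l:additive}
If $(X,\Sigma T_k)$ is an exchange pair with middle terms $E,E'$, then
\[
\coind E=\coind X-\ue_k\qquad\text{and}\qquad\ind E'=\ind X-\ue_k.
\]
\end{lemma}
\begin{proof}
The maps $E\to X$ and $X\to\Sigma^2W^0$ have cones $\Sigma^2T_k$ and $\Sigma^2W^1$. By the octahedral axiom, the cone of their composite is an extension of these two objects. It is their direct sum, since $T$ is rigid. Hence $\coind E=[W^0]-[W^1]-\ue_k$. Likewise, the composite $V^0\to X\to E'$ has cone $\Sigma V^1\oplus\Sigma T_k$, and so $\ind E'=[V^0]-[V^1]-\ue_k$.
\end{proof}

The second identity goes back to~\cite{Palu}. For cluster tubes it is obtained in~\cite[Corollary~4.4]{FGL} from the quiver with potential of $A$ and its Ginzburg dg algebra. A dimension count is enough.

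\begin{proposition}\label{p:coind-ind}
Every rigid object $X$ satisfies $\coind X-\ind X=B_T\,\rankv FX$.
\end{proposition}
\begin{proof}
Write $(-,-)$ for $\Hom_\cc(-,-)$. For $Z\in\cc$, let $h(Z)=\dim(Z,X)$. Let $p(Z)$ and $q(Z)$ be the dimensions of the subspaces of $(Z,X)$ of maps which factor through $\add T$ and through $\add\Sigma T$, respectively.

Fix $j$ and put $Y=T_j^*$. The four triangles in~\eqref{e:presentations} and~\eqref{e:initial-triangles} give exact sequences
\begin{gather*}
(Y,V^0)\to(Y,X)\to(Y,\Sigma V^1)\to(Y,\Sigma V^0)\to(Y,\Sigma X),\\
(Y,W^1)\to(Y,\Sigma^{-1}X)\to(Y,\Sigma W^0)\to(Y,\Sigma W^1)\to(Y,X),\\
(\Sigma U_j,X)\to(\Sigma Y,X)\to(T_j,X)\to(U_j,X)\to(Y,X),\\
(\Sigma T_j,X)\to(Y,X)\to(U_j',X)\to(T_j,X)\to(\Sigma^{-1}Y,X).
\end{gather*}
In each row the first and last maps are induced by shifts of a single morphism, namely $V^0\to X$, $\Sigma W^1\to X$, $Y\to U_j$ and $Y\to\Sigma T_j$, respectively. Since $T$ is rigid, these morphisms are, in order, a right $\add T$-, a right $\add\Sigma T$-, a left $\add T$- and a left $\add\Sigma T$-approximation. So the ranks of the outer maps are values of $p$ and $q$.

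If $L_1\to\dots\to L_5$ is an exact sequence of vector spaces whose outer maps have ranks $s$ and $t$, then $\dim L_4-\dim L_3=s-\dim L_2+t$. Moreover, \eqref{e:simple} and the $2$-Calabi-Yau property give $\dim(Y,\Sigma V)=\dim(V,\Sigma Y)=d_j[V]_j$ for $V\in\add T$. The four rows therefore yield
\begin{align}
d_j(\ind X)_j&=p(Y)-h(Y)+p(\Sigma^{-1}Y),\label{e:1}\\
-d_j(\coind X)_j&=q(\Sigma Y)-h(\Sigma Y)+q(Y),\label{e:2}\\
h(U_j)-h(T_j)&=q(\Sigma Y)-h(\Sigma Y)+p(Y),\notag\\
h(T_j)-h(U_j')&=q(Y)-h(Y)+p(\Sigma^{-1}Y).\notag
\end{align}
The first two right-hand sides have the same sum as the last two. With $\ur=\rankv FX$ we have $h(T_i)=d_ir_i$, and so
\begin{equation}\label{e:sum}
d_j(\ind X-\coind X)_j=h(U_j)-h(U_j')=\sum_i d_ib_{ij}r_i.
\end{equation}

Apply~\eqref{e:sum} to the rigid object $\Sigma T_i^*$. By~\eqref{e:initial-triangles}, its index is $\ue_i-[U_i]$ and its coindex is $\ue_i-[U_i']$, and by~\eqref{e:simple} we have $\ur=\ue_i$. We obtain $-d_jb_{ji}=d_ib_{ij}$. Substituting this in~\eqref{e:sum} and dividing by $-d_j$ gives $(\coind X-\ind X)_j=\sum_ib_{ji}r_i$.
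\end{proof}

\section{Grassmannians of locally free submodules}\label{s:grassmannians}

\subsection{Direct sums}
The following lemma is known ({\it cf.}~\cite{GLS}), and we recall the usual argument.

\begin{lemma}\label{l:product}
If $M$ and $M'$ are locally free, then $\Phi_{M\oplus M'}=\Phi_M\Phi_{M'}$. Consequently, $\X^T_{X\oplus Y}=\X^T_X\X^T_Y$ whenever $X\oplus Y$ is rigid.
\end{lemma}
\begin{proof}
Let $\C^\times$ act on $M\oplus M'$ by scaling $M'$. The fixed points in $\Gr^{lf}_{\ur}(M\oplus M')$ are the submodules $N\oplus N'$, where $N\subseteq M$ and $N'\subseteq M'$ are locally free and $\rankv N+\rankv N'=\ur$. A complex variety with an algebraic $\C^\times$-action has the same Euler characteristic as its fixed locus~\cite{BB}, and the formula follows.
\end{proof}

\subsection{Submodules at a vertex of rank one}

\begin{proposition}\label{p:dichotomy}
Let $(X,\Sigma T_k)$ be an exchange pair with middle terms $E,E'$, and put $\underline{c}=\rankv FX-\rankv FE'$. Then
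\[
\Gr^{lf}_{\ur}(FX)\cong
\begin{cases}
\Gr^{lf}_{\ur}(FE)&\text{if }r_k=0,\\
\Gr^{lf}_{\ur-\underline{c}}(FE')&\text{if }r_k=1,\\
\emptyset&\text{if }r_k\geq2,
\end{cases}
\]
where a Grassmannian is empty if its index has a negative entry. Consequently,
\[
\Phi_{FX}=\Phi_{FE}+x^{B_T\underline{c}}\,\Phi_{FE'}.
\]
\end{proposition}
\begin{proof}
We use Lemma~\ref{l:rank-one} throughout. Put $M=FX$ and identify $FE$ with the kernel of $M\to I_k$. Let $K$ be the image of $P_k\to M$, so that $M/K\cong FE'$. Then $K$ is locally free with rank vector $\underline{c}$. Since $M_k$ has rank one, a locally free submodule $N\subseteq M$ has $N_k=0$ or $N_k=M_k$.

If $N_k=0$, then $\Hom_A(N,I_k)\cong D(N_k)=0$, so $N\subseteq FE$. Conversely, every submodule of $FE$ vanishes at $k$. This proves the first case.

As a quotient of $P_k$, the module $K$ is generated by $K_k$, and $K_k=M_k$ because $(FE')_k=0$. Hence $N_k=M_k$ if and only if $N\supseteq K$. A submodule $N\supseteq K$ is locally free if and only if $N/K$ is. Thus $N\mapsto N/K$ is the isomorphism of the second case.

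Finally, all submodules of $FE$ and $FE'$ vanish at $k$, so summing over $\ur$ gives the formula for $\Phi_{FX}$.
\end{proof}

\section{The proof of the main theorem}\label{s:proof}

\subsection{Exchange with an initial variable}

\begin{proposition}\label{p:exchange}
If $(X,\Sigma T_k)$ is an exchange pair with middle terms $E,E'$, then
\[
x_k\,\X^T_X=\X^T_E+\X^T_{E'}.
\]
\end{proposition}
\begin{proof}
Multiply the last formula of Proposition~\ref{p:dichotomy} by $x^{\ue_k-\coind X}$. By Lemma~\ref{l:additive}, the exponent in front of $\Phi_{FE}$ is $-\coind E$. By Proposition~\ref{p:coind-ind} and Lemma~\ref{l:additive},
\[
B_T\underline{c}=(\coind X-\ind X)-(\coind E'-\ind E')=\coind X-\coind E'-\ue_k,
\]
so the exponent in front of $\Phi_{FE'}$ is $-\coind E'$.
\end{proof}

It remains to see that these relations reach every cluster variable.

\begin{lemma}\label{l:partner}
For every indecomposable rigid object $X\notin\add\Sigma T$, there is a $k$ such that $(X,\Sigma T_k)$ is an exchange pair.
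\end{lemma}
\begin{proof}
Let $X=[a,b]$, and let $\Delta$ be the set of all arcs representing summands of $\Sigma T$. We use the description of maximal rigid objects in Lemma~\ref{l:rigid}.

{\bf Case 1:} $b-a=m$. Since $[a,b]\notin\Delta$, there is an arc $[s,s+m]\in\Delta$ with $s<a<s+m$. Choose a triangulation of $\Pi_s$ containing the triangle with vertices $s,a,s+m$, and let $\overline V$ be the sum of its diagonals. Shifting by $m$ the diagonals with both ends in $\{s,\dots,a\}$ turns it into a triangulation of $\Pi_a$. Hence $\overline V\oplus[s,s+m]$ and $\overline V\oplus X$ are both basic maximal rigid.

{\bf Case 2:} $b-a<m$. As $\Sigma T$ is maximal rigid, some arc of $\Delta$ crosses $[a,b]$. Let $[c,d]$ be one of least width. The assertion concerns only arcs and triangulations, so after the reflection $z\mapsto-z$, if necessary, we may assume that $c<a<d<b$.

The arc $[c,d]$ is the widest side of a triangle of $\Delta$. That is, there is a $t$ with $c<t<d$ such that each of the pairs $[c,t]$ and $[t,d]$ lies in $\Delta$ or has width $1$. If $t>a$, then $[c,t]$ crosses $[a,b]$, and if $t<a$, then $[t,d]$ does. So $t=a$ by minimality. If $b>c+m$, then $a<c+m<b<a+m$, and the translate $[c+m,a+m]$ of $[c,t]$ is an arc of $\Delta$ which crosses $[a,b]$ and is narrower than $[c,d]$. Therefore $b\leq c+m$.

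It follows that $[a,b]$ and $[c,d]$ are the two diagonals of the quadrilateral with vertices $c,a,d,b$ in $\Pi_c$. Triangulating the rest of $\Pi_c$, we obtain two basic maximal rigid objects which differ only in the summands $X$ and $[c,d]$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:restated}}
We have seen that it suffices to prove $\X^T_X=x_X$ for every indecomposable rigid object $X$. We argue by induction on $\dim FX$. If $X=\Sigma T_i$, both sides are $x_i$. Otherwise Lemma~\ref{l:partner} provides an exchange pair $(X,\Sigma T_k)$. Its middle terms $E,E'$ are rigid, and Lemma~\ref{l:rank-one} shows that $FE$ and $FE'$ have smaller dimension than $FX$. The induction hypothesis applies to the indecomposable summands of $E$ and $E'$, so $\X^T_E=x_E$ and $\X^T_{E'}=x_{E'}$ by Lemma~\ref{l:product}. Now Proposition~\ref{p:exchange} and~\eqref{e:exchange} give
\[
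x_k\,\X^T_X=\X^T_E+\X^T_{E'}=x_E+x_{E'}=x_k\,x_X.
\]
Hence $\X^T_X=x_X$.\hfill$\Box$

\subsection{An example}
We run the induction on the non-acyclic seed of~\cite[Section~6.3]{FGL}. Let $n=3$ and
\[
\Sigma T_1=[0,4],\quad\Sigma T_2=[2,4],\quad\Sigma T_3=[0,2],\qquad
B_T=\begin{bmatrix}0&1&-1\\-2&0&1\\2&-1&0\end{bmatrix}.
\]
Start from $X=[3,5]$. Following Lemma~\ref{l:partner}, we exchange $[3,5]$ with $[2,4]$, then $[2,5]$ with $[4,6]$, and finally $[2,6]$ with $[0,4]$. The relations are
\[
x_2\,x_{[3,5]}=x_{[2,5]}+1,\qquad x_3\,x_{[2,5]}=x_2+x_{[2,6]},\qquad x_1\,x_{[2,6]}=x_2^2+x_3^2,
\]
and they give
\[
x_{[3,5]}=\frac{1}{x_3}+\frac{x_2}{x_1x_3}+\frac{x_3}{x_1x_2}+\frac{1}{x_2}.
\]
On the other hand, $FX=I_3$ is uniserial, with composition factors at the vertices $3,1,1,2$ from the socle upwards. It has four locally free submodules, with rank vectors $0$, $\ue_3$, $\ue_1+\ue_3$ and $\ue_1+\ue_2+\ue_3$. Therefore
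\[
\X^T_X=\frac1{x_3}\Bigl(1+\frac{x_2}{x_1}+\frac{x_3^2}{x_1x_2}+\frac{x_3}{x_2}\Bigr)=x_{[3,5]}.
\]
In the first exchange, the three submodules which vanish at the vertex $2$ account for the term $x_{[2,5]}$, and the whole module accounts for the term $1$.

\end{document}
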